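\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:designs}}
\newtheorem*{introB}{Theorem \ref{thm:minimum}}
\newtheorem*{introC}{Theorem \ref{thm:planes}}
\newtheorem*{introD}{Theorem \ref{thm:top}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\lk}{lk}

\title{Cohen--Macaulay connectivity, missing faces and designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplicial complex is \emph{$m$-Cohen--Macaulay} if it stays Cohen--Macaulay,
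of the same dimension, whenever fewer than $m$ vertices are deleted. Browder and
Klee asked whether, among such complexes with no missing face of dimension larger
than $i$, the $h$-vector is minimized by a certain join of skeleta of simplices.
This is known for $m=2$ and for $i=1$.

We show that the answer is negative for every $m\geq 3$, already for the number of
vertices. We identify the $(d-1)$-dimensional $m$-Cohen--Macaulay complexes on
$d+m$ vertices with block designs, and use this to compute the true minimal number
of vertices when $i$ is large compared to $m$ and to the remainder of $d$ modulo
$i$. For other parameters, this minimum decides whether a projective plane of a
given order exists. Finally, we prove the proposed bound on the top Betti number
for $m=3$, and show that it fails by an unbounded factor for $m=4$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{missing face} of a simplicial complex is a minimal set of vertices which
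is not a face. Complexes with no missing face of dimension larger than $i$
interpolate between flag complexes, where $i=1$, and arbitrary complexes. Lower
bounds for their face numbers were first studied by Nevo \cite{Nevo}.

Let $m\geq 2$ and $i,d\geq 1$, and write $d=qi+r$ with $1\leq r\leq i$. We denote
by $\C(m,i,d-1)$ the class of $(d-1)$-dimensional complexes which are
\emph{$m$-Cohen--Macaulay} in the sense of Baclawski \cite{Baclawski}
(Definition~\ref{def:mCM}) and have no missing face of dimension larger than $i$.
We abbreviate Cohen--Macaulay to CM. If $U(s,n)$ is the complex of all subsets of
size at most $s$ of an $n$-element set, then this class contains the join
\[
  S(m,i,d-1)=U(i,m+i-1)^{*q}*U(r,m+r-1).
\]
In 2010, Browder and Klee asked whether this join is the smallest member.

\begin{question}[{\cite[Question 5.1]{BrowderKlee}}]\label{q:BK}
Does every $\Delta\in\C(m,i,d-1)$ satisfy
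$h_j(\Delta)\geq h_j(S(m,i,d-1))$ for all $j$?
\end{question}

The answer is known to be positive at the extreme values of the parameters.
Athanasiadis \cite{Athanasiadis} treated $m=2$ and $i=1$. Goff, Klee and Novik
\cite[Theorem 3.1]{GKN} extended this to $m=2$ and all $i$, and Browder and Klee
\cite{BrowderKlee} to $i=1$ and all $m$. For $i\geq d$ the condition on missing
faces is empty, and the inequality is the usual lower bound for $m$-CM complexes,
see \cite{Swartz}.

In this article we answer Question~\ref{q:BK} in the negative for every $m\geq3$.
Our counterexamples are classical objects, namely duals of the paving matroids
attached to designs by Hartmanis \cite{Hartmanis}. The first result says that
there is no other choice on $d+m$ vertices.

\begin{introA}
Let $m\geq2$ and $d\geq1$, and let $\Delta$ be a simplicial complex whose vertex
set $V$ has $d+m$ elements. Then $\Delta$ is $m$-CM of dimension $d-1$ if and only
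if the complements of its missing faces form an $(m-1)$-partition of $V$.
\end{introA}

Here an $(m-1)$-partition is a system of blocks covering each set of $m-1$ points
exactly once (Definition~\ref{def:partition}). The Fano plane already gives a
counterexample with seven vertices, see Example~\ref{ex:fano}.

Let $v(m,i,d)$ be the least number of vertices of a complex in $\C(m,i,d-1)$. A
positive answer to Question~\ref{q:BK} would give $v(m,i,d)=d+(m-1)(q+1)$. Using
Keevash's theorem on the existence of designs \cite{Keevash}, we show that the
true value is smaller by $m-2$ in a large range.

\begin{introB}
Let $m\geq3$ and $r\geq1$. There is an $i_0$ such that for all $i\geq i_0$, all
$q\geq1$ and $d=qi+r$, we have
\[
  v(m,i,d)=d+(m-1)q+1.
\]
In particular, Question~\ref{q:BK} has a negative answer for every $m\geq3$.
\end{introB}

One might hope to repair the question by choosing another extremal complex. The
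next result shows that this would require settling the existence problem for
finite projective planes.

\begin{introC}
Let $n\geq2$. Then $v(3,n^2-1,n^2+n-2)$ equals $n^2+n+1$ if there is a projective
plane of order $n$, and equals $n^2+n+2$ otherwise.
\end{introC}

The last entry of the $h$-vector, which is the top Betti number, behaves
differently. For this entry the proposed bound holds for one more value of $m$.

\begin{introD}
Every $\Delta\in\C(3,i,d-1)$ satisfies
\[
  h_d(\Delta)\geq h_d(S(3,i,d-1))=(i+1)^q(r+1).
\]
\end{introD}

For $m=4$, the corresponding inequality fails by an unbounded factor, and it does
so even if $d$ is required to be a multiple of $i$
(Proposition~\ref{prop:four}). We do not determine all the parameters for which
the inequality in Question~\ref{q:BK} holds. In particular we have no
counterexample with $i=2$, see Question~\ref{q:two}.

\subsection*{Organization}
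Section~\ref{sec:prelim} collects what we need about complexes, matroids and
designs. In Section~\ref{sec:few}, we bound the number of vertices from below and
describe the $m$-CM complexes on $d+m$ vertices. In Section~\ref{sec:minimum}, we
combine these two results to compute $v(m,i,d)$ in the cases above.
Section~\ref{sec:top} is devoted to the top Betti number.

\section{Preliminaries}\label{sec:prelim}

We recall face numbers in Section~\ref{sub:complexes}, Cohen--Macaulay
connectivity in Section~\ref{sub:CM}, and designs in Section~\ref{sub:designs}.
General references are \cite{Stanley} and \cite{Oxley}. Homology and the CM
property are taken over a fixed field $\K$, on which none of the results depend.

\subsection{Complexes and $h$-vectors}\label{sub:complexes}
Simplicial complexes are finite, and each element of the vertex set $V$ is a face.
For a face $\sigma$ of $\Delta$ and a set $W\subseteq V$, we write
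\[
  \lk_\Delta\sigma=\{\tau\subseteq V\setminus\sigma \mid \tau\cup\sigma\in\Delta\},
  \qquad
  \Delta\setminus W=\{\tau\in\Delta\mid \tau\cap W=\emptyset\}.
\]
A missing face $\rho$ has dimension $|\rho|-1$. Thus the missing faces of a
complex in $\C(m,i,d-1)$ have between $2$ and $i+1$ elements.

If $\Delta$ has dimension $d-1$, its $h$-vector is defined by
\begin{equation}\label{eq:h}
  \sum_{j=0}^d h_j(\Delta)x^j=\sum_{\sigma\in\Delta}x^{|\sigma|}(1-x)^{d-|\sigma|}.
\end{equation}
This polynomial is multiplicative under joins, and $h_1(\Delta)=|V|-d$. A CM
complex is pure, its links are CM, its reduced homology vanishes below degree
$d-1$, and $h_d(\Delta)=\dim_\K\widetilde H_{d-1}(\Delta)$. Joins of CM complexes
are CM.

\subsection{Cohen--Macaulay connectivity}\label{sub:CM}

\begin{definition}[\cite{Baclawski}]\label{def:mCM}
A $(d-1)$-dimensional complex $\Delta$ is \emph{$m$-CM} if $\Delta\setminus W$ is
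CM of dimension $d-1$ for every set $W$ of at most $m-1$ vertices.
\end{definition}

For $d=0$, the class $\C(m,i,-1)$ consists of the complex $\{\emptyset\}$, which
has $h_0=1$.

\begin{lemma}\label{lem:closure}
Let $\Delta\in\C(m,i,d-1)$.
\begin{enumerate}
\item If $\sigma\in\Delta$, then $\lk_\Delta\sigma\in\C(m,i,d-|\sigma|-1)$.
\item Every face with $d-1$ elements lies in at least $m$ facets.
\item If $\Gamma\in\C(m,i,e-1)$, then $\Delta*\Gamma\in\C(m,i,d+e-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $W$ consist of at most $m-1$ vertices of the link. Then
$(\lk_\Delta\sigma)\setminus W=\lk_{\Delta\setminus W}\sigma$ is CM of dimension
$d-|\sigma|-1$. If $\rho$ is a missing face of the link, then $\rho\cup\sigma$
contains a missing face $\rho'$ of $\Delta$. The subset $\rho'\setminus\sigma$ of
$\rho$ is not a face of the link, so it equals $\rho$. Hence
$|\rho|\leq|\rho'|\leq i+1$.

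For (2), the link of the face is $m$-CM of dimension zero. It has at least $m$
vertices, since otherwise we could delete all of them.

For (3), deleting at most $m-1$ vertices from $\Delta*\Gamma$ leaves a join of CM
complexes of dimensions $d-1$ and $e-1$. The missing faces of a join are those of
its two factors.
\end{proof}

The independent sets of a loopless matroid of rank $d$ form a $(d-1)$-dimensional
complex, whose missing faces are the circuits. This complex is shellable, hence CM
\cite{Bjorner}. Deleting a set $W$ gives another matroid, and the rank drops only
if $W$ contains a cocircuit. We obtain the following well-known fact.

\begin{lemma}\label{lem:matroid}
If all cocircuits of a loopless matroid have at least $m$ elements, then its
complex of independent sets is $m$-CM.
\end{lemma}

\begin{example}\label{ex:S}
The complex $U(s,m+s-1)$ comes from a uniform matroid, with circuits of size $s+1$
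and cocircuits of size $m$. It therefore lies in $\C(m,i,s-1)$ for $1\leq s\leq i$,
and it has $h_j=\binom{m-2+j}{j}$ for $0\leq j\leq s$. By
Lemma~\ref{lem:closure}, the complex $S=S(m,i,d-1)$ lies in $\C(m,i,d-1)$. Moreover
\begin{equation}\label{eq:S}
  h_1(S)=(m-1)(q+1),\qquad
  h_d(S)=\binom{m-2+i}{i}^{q}\binom{m-2+r}{r}.
\end{equation}
\end{example}

\subsection{Designs}\label{sub:designs}

\begin{definition}\label{def:partition}
Let $t\geq1$. A \emph{$t$-partition} of a finite set $V$ is a family $\B$ of at
least two subsets of $V$, called \emph{blocks}, such that each block has at least
$t$ points and each $t$-subset of $V$ lies in exactly one block. If $|V|=N$ and all
blocks have $k$ points, then $\B$ is a \emph{Steiner system} with parameters
$(t,k,N)$.
\end{definition}

Two distinct blocks share at most $t-1$ points. A projective plane of order $n$ is
the same thing as a Steiner system with parameters $(2,n+1,n^2+n+1)$. We will use
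two known theorems.

\begin{theorem}[{\cite{Hartmanis}, \cite[Section 2.1]{Oxley}}]\label{thm:hartmanis}
The blocks of a $t$-partition are the hyperplanes of a matroid of rank $t+1$, all
of whose circuits have at least $t+1$ elements.
\end{theorem}

\begin{theorem}[\cite{Keevash}, see also \cite{GKLO}]\label{thm:keevash}
Fix $1\leq t<k$. A Steiner system with parameters $(t,k,N)$ exists for every
sufficiently large $N$ such that $\binom{k-j}{t-j}$ divides $\binom{N-j}{t-j}$ for
all $0\leq j<t$.
\end{theorem}

\section{Complexes with few vertices}\label{sec:few}

In Section~\ref{sub:lower} we prove a lower bound on the number of vertices which
holds for all parameters. For $d>i$ it shows that at least $d+m$ vertices are
needed, and in Section~\ref{sub:char} we describe the complexes with exactly this
many.

\subsection{A lower bound}\label{sub:lower}
By \eqref{eq:S}, the case $j=1$ of Question~\ref{q:BK} asks whether
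$h_1\geq(m-1)\lceil d/i\rceil$. This becomes true if the rounding is omitted.

\begin{proposition}\label{prop:lower}
Every $\Delta\in\C(m,i,d-1)$ satisfies $h_1(\Delta)\geq(m-1)d/i$. Consequently,
\[
  d+(m-1)q+1\leq v(m,i,d)\leq d+(m-1)(q+1).
\]
\end{proposition}

\begin{proof}
Fix a facet $F$. We count the pairs of vertices $(u,w)$ with $u\in F$, $w\notin F$
and $(F\setminus\{u\})\cup\{w\}\in\Delta$. By Lemma~\ref{lem:closure}(2), each $u$
occurs in at least $m-1$ pairs.

Now fix $w\notin F$. The set $F\cup\{w\}$ is not a face, so it contains a missing
face $\rho$, and $w\in\rho$. If $(u,w)$ is one of our pairs, then $\rho$ is not
contained in $(F\setminus\{u\})\cup\{w\}$, so $u\in\rho\setminus\{w\}$. Thus $w$
occurs in at most $i$ pairs. There are $h_1(\Delta)$ vertices outside $F$, and so
$(m-1)d\leq i\,h_1(\Delta)$.

The lower bound on $v(m,i,d)$ follows because $d/i>q$. The upper bound is given by
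Example~\ref{ex:S}.
\end{proof}

\subsection{A characterization by designs}\label{sub:char}

\begin{theorem}\label{thm:designs}
Let $m\geq2$ and $d\geq1$, and let $\Delta$ be a simplicial complex whose vertex
set $V$ has $d+m$ elements. Then $\Delta$ is $m$-CM of dimension $d-1$ if and only
if the complements of its missing faces form an $(m-1)$-partition of $V$.
\end{theorem}

\begin{proof}
Let $\B$ be the family of complements of missing faces.

Suppose first that $\Delta$ is $m$-CM of dimension $d-1$. Let $W\subseteq V$ have
$m-1$ elements, and put $X=V\setminus W$. Then $|X|=d+1$, and $\Delta\setminus W$
is pure of dimension $d-1$. Its facets are therefore the sets $X\setminus\{u\}$,
where $u$ runs over some nonempty subset $\rho\subseteq X$. A subset of $X$ is a
face exactly when it omits a point of $\rho$. Hence $\rho$ is the only missing face
of $\Delta$ inside $X$, which says that $W$ lies in exactly one member of $\B$.

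Missing faces have at most $d+1$ elements, so the members of $\B$ have at least
$m-1$ elements. They are proper subsets of $V$ which cover $V$, so there are at
least two of them. Thus $\B$ is an $(m-1)$-partition.

Conversely, suppose that $\B$ is an $(m-1)$-partition. By
Theorem~\ref{thm:hartmanis}, it is the set of hyperplanes of a matroid $M$ of rank
$m$ whose circuits have at least $m$ elements. The dual matroid $M^*$ has rank $d$.
Its circuits are the complements of the hyperplanes of $M$, that is, the missing
faces of $\Delta$. So $\Delta$ is the complex of independent sets of $M^*$. The
cocircuits of $M^*$ are the circuits of $M$, and Lemma~\ref{lem:matroid} shows that
$\Delta$ is $m$-CM.
\end{proof}

Let $\B$ be an $(m-1)$-partition of $V$ in which every block has at least $m$
points. Then every block omits at least two points, since any other block meets it
in at most $m-2$ points. Moreover, no block contains another. There is therefore a
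complex $\Delta_\B$ with vertex set $V$ whose missing faces are the complements of
the blocks.

\begin{corollary}\label{cor:criterion}
Let $m\geq2$ and $1\leq r\leq i$. The following are equivalent.
\begin{enumerate}
\item There is an $(m-1)$-partition of a set of $i+r+m$ points in which every block
has at least $m-1+r$ points.
\item We have $v(m,i,d)=d+(m-1)q+1$ for all $q\geq1$, where $d=qi+r$.
\item We have $v(m,i,i+r)=i+r+m$.
\end{enumerate}
\end{corollary}

\begin{proof}
In a set of $i+r+m$ points, a subset has at least $m-1+r$ points if and only if its
complement has at most $i+1$. Hence (3) implies (1) by Theorem~\ref{thm:designs}.

If $\B$ is as in (1), the same theorem gives $\Delta_\B\in\C(m,i,i+r-1)$, and
$h_1(\Delta_\B)=m$. By Lemma~\ref{lem:closure}(3), the complex
\[
  \Delta_\B*U(i,m+i-1)^{*(q-1)}
\]
lies in $\C(m,i,d-1)$. It has $h_1=m+(q-1)(m-1)=(m-1)q+1$, so it attains the lower
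bound of Proposition~\ref{prop:lower}. This proves (2). Finally, (3) is the case
$q=1$ of (2).
\end{proof}

\begin{example}\label{ex:fano}
Let $\B$ be the set of lines of the Fano plane. Then $\Delta_\B\in\C(3,3,3)$. Its
facets are the $28$ sets of four points which are not complements of lines, and all
smaller sets are faces. We find
\[
  h(\Delta_\B)=(1,3,6,10,8),\qquad h(S(3,3,3))=(1,4,7,10,8).
\]
So the $h$-vector of $S(3,3,3)$ is not even a minimal element for the componentwise
order.
\end{example}

\section{The minimal number of vertices}\label{sec:minimum}

We now study condition (1) of Corollary~\ref{cor:criterion}. In
Section~\ref{sub:general} we verify it for arbitrary $m$ and large $i$. In
Section~\ref{sub:three} we take $m=3$, where elementary arguments give more precise
results.

\subsection{Arbitrary connectivity}\label{sub:general}

\begin{theorem}\label{thm:minimum}
Let $m\geq3$ and $r\geq1$. There is an $i_0$ such that for all $i\geq i_0$, all
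$q\geq1$ and $d=qi+r$, we have
\[
  v(m,i,d)=d+(m-1)q+1.
\]
In particular, Question~\ref{q:BK} has a negative answer for every $m\geq3$.
\end{theorem}

\begin{proof}
Put $t=m-1$ and $N=i+r+m$, with $i\geq r$. By Corollary~\ref{cor:criterion}, it
suffices to construct, for every large $N$, a $t$-partition of $N$ points whose
blocks have at least $t+r$ points. We obtain it by removing points from a slightly
larger Steiner system.

Let $k=2t+r$, and choose $N'$ with $N'\equiv k\pmod{k!}$ and $0\leq N'-N<k!$. For
$0\leq j<t$, the product $P=(k-j)\cdots(k-t+1)$ divides $k!$, and
$(N'-j)\cdots(N'-t+1)$ is congruent to $P$ modulo $k!$. The second product is thus
divisible by $P$, which means that $\binom{k-j}{t-j}$ divides $\binom{N'-j}{t-j}$.
By Theorem~\ref{thm:keevash}, a Steiner system with parameters $(t,k,N')$ exists
once $N$ is large.

Next, we choose a set $D$ of $N'-N$ points, one point at a time. Each new point is
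taken outside the points already chosen, and outside every block containing $t$ of
them. This excludes at most $k!+k\binom{k!}{t}$ points, so the choice is possible
when $N$ is large. By construction, no block contains more than $t$ points of $D$.

Remove $D$ from the point set and from every block. The resulting sets have between
$k-t=t+r$ and $k$ points. They are distinct, since any two share at most $t-1$
points, and each $t$-subset of the $N$ remaining points lies in exactly one of them.
This is the required $t$-partition.

By \eqref{eq:S}, the complex $S(m,i,d-1)$ has $v(m,i,d)+m-2$ vertices. As $m\geq3$,
the inequality of Question~\ref{q:BK} fails for $j=1$.
\end{proof}

\subsection{Connectivity three}\label{sub:three}
For $m=3$, Proposition~\ref{prop:lower} leaves only the two values $d+2q+1$ and
$d+2q+2$ for $v(3,i,d)$. To decide between them, we use the standard count of
points in a linear space.

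\begin{lemma}\label{lem:count}
Let $n\geq2$, and let $\B$ be a $2$-partition of $N$ points in which every block has
at least $n+1$ points. Then $N\geq n^2+n+1$, and if equality holds, then $\B$ is a
projective plane of order $n$.
\end{lemma}

\begin{proof}
Let $x$ be a point. Choose a point $y\neq x$, and a point $z$ outside the block
through $x$ and $y$. The block through $y$ and $z$ does not contain $x$, and joining
its points to $x$ gives at least $n+1$ distinct blocks through $x$. Each block
through $x$ has at least $n$ further points, and these blocks are disjoint away from
$x$. Hence $N\geq1+n(n+1)$. If equality holds, every block through $x$ has exactly
$n+1$ points. Since $x$ was arbitrary, $\B$ is then a Steiner system with parameters
$(2,n+1,n^2+n+1)$.
\end{proof}

\begin{theorem}\label{thm:planes}
Let $n\geq2$. Then $v(3,n^2-1,n^2+n-2)$ equals $n^2+n+1$ if there is a projective
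plane of order $n$, and equals $n^2+n+2$ otherwise.
\end{theorem}

\begin{proof}
Here $i=n^2-1$, $q=1$ and $r=n-1$, so the two values in the statement are the only
possible ones. By Corollary~\ref{cor:criterion}, the smaller one occurs if and only
if there is a $2$-partition of $n^2+n+1$ points whose blocks have at least $n+1$
points. By Lemma~\ref{lem:count}, these $2$-partitions are exactly the projective
planes of order $n$.
\end{proof}

For $q=1$, the change from one value to the other takes place when $i$ is of order
$r^2$.

\begin{proposition}\label{prop:threshold}
Let $1\leq r\leq i$, $q\geq 1$ and $d=qi+r$.
\begin{enumerate}
\item If $q=1$ and $i<r(r+2)$, then $v(3,i,d)=d+4$.
\item If $i\geq4(r+3)^2$, then $v(3,i,d)=d+2q+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=i+r+3$. By Corollary~\ref{cor:criterion}, we must decide whether there is a
$2$-partition of $N$ points whose blocks have at least $r+2$ points. If there is
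one, then Lemma~\ref{lem:count} with $n=r+1$ gives $N\geq r^2+3r+3$, that is,
$i\geq r(r+2)$. This proves (1).

For (2), Bertrand's postulate provides a prime $p$ with $\sqrt N\leq p\leq2\sqrt N$.
Since $\sqrt N\geq2(r+3)$, we have
\[
  p\geq2(r+3)\qquad\text{and}\qquad (r+3)p\leq N\leq p^2.
\]
Write $N=ap+b$ with $0\leq b<p$, so that $r+3\leq a\leq p$. We select a set $V$ of
$N$ points in the affine plane $\mathbb{F}_p^2$. If $b=0$, we take $a$ vertical
lines. If $b>0$, then $a+1\leq p$, and we take $a-1$ vertical lines together with
$\lfloor(p+b)/2\rfloor$ and $\lceil(p+b)/2\rceil$ points on two further vertical
lines. Both of these numbers lie between $r+2$ and $p$.

In either case $V$ contains at least $r+2$ entire vertical lines, so every line which
meets $V$ does so in at least $r+2$ points. The nonempty intersections of $V$ with
lines form the required $2$-partition.
\end{proof}

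\section{The top Betti number}\label{sec:top}

We turn to the case $j=d$ of Question~\ref{q:BK}. We prove the inequality for $m=3$
in Section~\ref{sub:topthree}, by extending cycles from links to the whole complex,
and disprove it for $m=4$ in Section~\ref{sub:topfour}.

\subsection{From links to the whole complex}\label{sub:topthree}
Let $\Delta$ have dimension $d-1$, so that $\widetilde H_{d-1}(\Delta)$ is its space
of reduced $(d-1)$-cycles. For an ordered face $\sigma$, the terms of such a cycle
which contain $\sigma$ add up to $\sigma*z$, where $z$ is a cycle of the link. This
defines a map
\[
  \pi_\sigma\colon\widetilde H_{d-1}(\Delta)\to
  \widetilde H_{d-|\sigma|-1}(\lk_\Delta\sigma).
\]
The following property of $2$-CM complexes is standard.

\begin{lemma}\label{lem:onto}
If $\Delta$ is $2$-CM, then $\pi_\sigma$ is surjective for every face $\sigma$.
\end{lemma}

\begin{proof}
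For a vertex $u$, the pair $(\Delta,\Delta\setminus\{u\})$ gives an exact sequence
\[
  \widetilde H_{d-1}(\Delta)\xrightarrow{\pi_{\{u\}}}
  \widetilde H_{d-2}(\lk_\Delta\{u\})\to\widetilde H_{d-2}(\Delta\setminus\{u\}).
\]
The last group vanishes, because $\Delta\setminus\{u\}$ is CM of dimension $d-1$.
Links of $2$-CM complexes are $2$-CM, and $\pi_\sigma$ is a composition of maps of
this kind.
\end{proof}

With one more degree of connectivity, cycles can be prescribed independently at all
the maximal proper subsets of a missing face. For matroids, the resulting inequality
is a bound on the M\"obius function of a geometric lattice, of the kind studied by
Greene \cite{Greene}.

\begin{proposition}\label{prop:independent}
Let $\Delta$ be $3$-CM of dimension $d-1$, and let $\rho$ be a missing face with
$s+1$ elements. Then
\[
  h_d(\Delta)\geq\sum_{u\in\rho}h_{d-s}\bigl(\lk_\Delta(\rho\setminus\{u\})\bigr).
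\]
\end{proposition}

\begin{proof}
Write $\sigma_u=\rho\setminus\{u\}$. It suffices to show that the map
\[
  (\pi_{\sigma_u})_{u\in\rho}\colon\widetilde H_{d-1}(\Delta)\to
  \bigoplus_{u\in\rho}\widetilde H_{d-s-1}(\lk_\Delta\sigma_u)
\]
is surjective. Fix $u\in\rho$ and a class $z$ in the corresponding summand. As $\rho$
is not a face, $u$ is not a vertex of $\lk_\Delta\sigma_u$. Hence $\sigma_u$ has the
same link in $\Delta$ and in $\Delta\setminus\{u\}$. The latter complex is $2$-CM of
dimension $d-1$, so by Lemma~\ref{lem:onto} it carries a cycle $y$ with
$\pi_{\sigma_u}(y)=z$. For $w\in\rho\setminus\{u\}$, the face $\sigma_w$ contains
$u$, while no face in the support of $y$ does. Thus $\pi_{\sigma_w}(y)=0$, and the
image contains each summand.
\end{proof}

\begin{theorem}\label{thm:top}
Every $\Delta\in\C(3,i,d-1)$ satisfies
\[
  h_d(\Delta)\geq h_d(S(3,i,d-1))=(i+1)^q(r+1).
\]
\end{theorem}

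\begin{proof}
The equality is \eqref{eq:S}. Define a function on the nonnegative integers by
$\varphi(ai+b)=(i+1)^a(b+1)$ for $a\geq0$ and $0\leq b\leq i$. The two ways of
writing a positive multiple of $i$ give the same value. We prove that
$h_d(\Delta)\geq\varphi(d)$ by induction on $d$, the case $d=0$ being trivial.

Let $d\geq1$. By Lemma~\ref{lem:closure}(2), $\Delta$ is not a simplex, so it has a
missing face. This has $s+1$ elements for some $1\leq s\leq\min(i,d)$.
Proposition~\ref{prop:independent}, Lemma~\ref{lem:closure}(1) and the induction
hypothesis give
\[
  h_d(\Delta)\geq(s+1)\varphi(d-s).
\]
Write $d-s=ai+b$ with $0\leq b<i$, so that the right hand side is
$(i+1)^a(s+1)(b+1)$. If $b+s\leq i$, then $\varphi(d)=(i+1)^a(b+s+1)$, and
$(s+1)(b+1)\geq b+s+1$. If $b+s>i$, then $\varphi(d)=(i+1)^{a+1}(b+s-i+1)$, and
\[
  (s+1)(b+1)-(i+1)(b+s-i+1)=(i-s)(i-b)\geq0.
\]
In both cases $h_d(\Delta)\geq\varphi(d)$.
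\end{proof}

\subsection{Steiner systems and connectivity four}\label{sub:topfour}

\begin{lemma}\label{lem:steiner}
Let $\B$ be a Steiner system with parameters $(t,k,N)$, where $k>t$, and put
$d=N-t-1$. Then $\Delta_\B\in\C(t+1,N-k-1,d-1)$, and
\[
  h_d(\Delta_\B)=\frac{N-k}{k}\binom{N-1}{t-1}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{thm:designs}. By \eqref{eq:h}, we have
$h_d(\Delta_\B)=\sum_{\sigma\in\Delta_\B}(-1)^{d-|\sigma|}$, and the same sum taken
over all sets of vertices is zero. The non-faces are the complements of the sets $X$
which are contained in a block. Therefore
\[
  h_d(\Delta_\B)=(-1)^t\sum_X(-1)^{|X|},
\]
where $X$ runs over these sets. All sets with at most $t$ points occur, and each
larger $X$ lies in only one of the $\binom Nt/\binom kt$ blocks. Using
$\sum_{j=0}^t(-1)^j\binom Nj=(-1)^t\binom{N-1}{t}$, and the same identity with $k$ in
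place of $N$, we get
\[
  h_d(\Delta_\B)=\binom{N-1}{t}-\frac{\binom Nt}{\binom kt}\binom{k-1}{t}
  =\binom Nt\left(\frac tk-\frac tN\right)=\frac{N-k}{k}\binom{N-1}{t-1}.\qedhere
\]
\end{proof}

\begin{example}
For a projective plane of order $n$ we have $i=n^2-1$, $q=1$ and $r=n-1$.
Lemma~\ref{lem:steiner} gives $h_d(\Delta_\B)=n^3=(i+1)(r+1)$. So every finite
projective plane gives a case of equality in Theorem~\ref{thm:top}.
\end{example}

\begin{proposition}\label{prop:four}
The inequality $h_d(\Delta)\geq h_d(S(4,i,d-1))$ fails in the following two ways.
\begin{enumerate}
\item Let $n\geq3$ be a prime power, $i=n^2-n-1$ and $d=n^2-3$. There is a
$\Delta\in\C(4,i,d-1)$ with
\[
  \frac{h_d(\Delta)}{h_d(S(4,i,d-1))}=\frac{2n}{n^2-n+1}<1.
\]
\item Let $a\geq1$ and $d=12a$. There is a $\Delta\in\C(4,3,d-1)$ with
\[
  \frac{h_d(\Delta)}{h_d(S(4,3,d-1))}=\left(\frac{9261}{10000}\right)^a.
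\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\B$ be the classical inversive plane, whose blocks are the images of
$\mathbb{P}^1(\mathbb{F}_n)$ under the action of $\mathrm{PGL}_2(\mathbb{F}_{n^2})$
on $\mathbb{P}^1(\mathbb{F}_{n^2})$. This is a Steiner system with parameters
$(3,n+1,n^2+1)$, see \cite[Chapter 6]{Dembowski}. By Lemma~\ref{lem:steiner}, the
complex $\Delta=\Delta_\B$ lies in $\C(4,i,d-1)$, and
\[
  h_d(\Delta)=\frac{n^2-n}{n+1}\binom{n^2}{2}=\frac{n^3(n-1)^2}{2}.
\]
Here $q=1$ and $r=n-2$, so \eqref{eq:S} gives
\[
  h_d(S(4,i,d-1))=\binom{n^2-n+1}{2}\binom n2=\frac{(n^2-n+1)n^2(n-1)^2}{4}.
\]
Dividing proves (1).

For (2), let $\B$ be the set of affine planes in $\mathbb{F}_2^3$, a Steiner system
with parameters $(3,4,8)$. Then $\Delta_\B\in\C(4,3,3)$ and $h_4(\Delta_\B)=21$. The
join $\Delta$ of $3a$ copies of $\Delta_\B$ lies in $\C(4,3,d-1)$ and has
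$h_d(\Delta)=21^{3a}=9261^a$. On the other hand, $S(4,3,d-1)$ is the join of $4a$
copies of $U(3,6)$, and has $h_d=10^{4a}$.
\end{proof}

The smallest value of $i$ in our counterexamples is $3$, while Question~\ref{q:BK}
has a positive answer for $i=1$. We have not been able to decide the case in between.

\begin{question}[Missing faces of dimension two]\label{q:two}
Does every $\Delta\in\C(m,2,d-1)$ satisfy $h_j(\Delta)\geq h_j(S(m,2,d-1))$ for all
$j$?
\end{question}

\end{document}
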